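\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\def\dx{\,dx}
\def\dt{\,dt}
\def\ds{\,ds}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Sp}{\mathcal S^+}
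\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Obstacle problem with measurable coefficients]{Obstacle problem\\ for parabolic equations of generalized $p$-Laplacian type\\ with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider parabolic equations with Orlicz growth and merely measurable coefficients, for all growth indices $1<g_0\le g_1<\infty$. We prove that the obstacle problem with a bounded obstacle has a unique solution, which is continuous wherever the obstacle is and H\"older continuous if the obstacle is. The estimates are quantitative and also hold at the parabolic boundary. The main step is a reduction of oscillation for equations that are neither degenerate nor singular. It shows in particular that bounded weak solutions are H\"older continuous when $g_0<2<g_1$, the case left open by Hwang and Lieberman.
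\end{abstract}

\keywords{Degenerate/singular parabolic equations; Orlicz growth; Measurable coefficients; H\"older continuity; Obstacle problem}

\maketitle

\section{Introduction}

This paper establishes existence, continuity and H\"older continuity for the obstacle problem associated with
\begin{equation}\label{eq}
\partial_tu-\divergence\A(x,t,Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T).
\end{equation}
The vector field $\A$ is measurable in $(x,t)$ and is continuous and monotone in the gradient variable. Its growth is governed by a Young function $G$ with
\begin{equation}\label{orlicz}
g_0\le\frac{sG'(s)}{G(s)}\le g_1\quad\text{for }s>0,\qquad 1<g_0\le g_1<\infty .
\end{equation}
By the solution with obstacle $\psi$ we mean the least $\essliminf$-regularized weak supersolution that majorizes $\psi$ almost everywhere.

For equations of $p$-Laplace type this problem was solved in \cite{KKS} for continuous obstacles and in \cite{LP} for irregular ones. H\"older estimates under quadratic growth go back to \cite{SV}, and sharp intrinsic moduli of continuity for degenerate equations of $p$-Laplace type are found in \cite{KMN}. The closest earlier work is that of Lindfors \cite{L}. He proved existence for bounded obstacles, and interior continuity for obstacles continuous up to the parabolic boundary. He assumed that $g_0>2n/(n+2)$ and that $\A=\A(\xi)$ is a $C^1$ field, independent of $(x,t)$, whose derivative is elliptic and bounded at the scale $G'(|\xi|)/|\xi|$, or a Lipschitz analogue of such a field. His hypotheses imply ours, and we strengthen his result as follows.
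\begin{enumerate}[(i)]
\item Existence and continuity hold for measurable coefficients and for every $g_0>1$. Neither differentiability nor strict monotonicity of $\A$ is needed (Theorems~\ref{existence} and~\ref{continuity}).
\item In the intrinsic geometry, the solution inherits with the factor $4$ any modulus of continuity of the obstacle that decays no faster than a small power $r^\alpha$ (Theorem~\ref{modulus}). Thus it is continuous at each point of continuity of a bounded obstacle, and H\"older obstacles give H\"older solutions.
\item The same estimate holds on the initial boundary, and on the lateral boundary where the complement of $\Omega$ has positive density.
\end{enumerate}
Both the estimate in (ii) and the presence of a threshold $\alpha$ are optimal in the sense of Remark~\ref{sharp}.

The continuity proof in \cite{L} rests on the gradient bound of \cite{BL}, which fails for measurable coefficients. What is needed in its place is a De Giorgi--Nash--Moser theorem for \eqref{eq}. For $G(s)=s^p$ such a theorem is due to DiBenedetto \cite{D86} if $p>2$ and to Chen and DiBenedetto \cite{CD} if $p<2$. Hwang and Lieberman extended it to $g_0\ge2$ in \cite{HL1} and to $g_1\le2$ in \cite{HL2}; see \cite{SkV} for related results under generalized Orlicz growth. When $g_0<2<g_1$ the equation may change type infinitely often as the scale decreases, and H\"older continuity in this case is stated as an open problem in \cite[Section~1]{L}. Mixed growth has since been handled for systems with Uhlenbeck structure \cite{OSS}, and recently by Antonini \cite{A} for fields that are differentiable in $\xi$ and H\"older continuous in $x$. These works proceed through gradient estimates. To our knowledge the problem has remained open for measurable coefficients. Theorem~\ref{holder} solves it.

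The idea is as follows. On the unit ball, the time scale attached to a level $k$ is $\theta(k)=k^2/G(k)$. This function is monotone in the degenerate and singular cases, but not in general. We ask only whether $\theta$ exceeds a certain constant somewhere in a certain compact range of levels, both fixed by the data. If it does not, positivity obtained shortly before a given time can be carried up to that time. If it does, we start in the distant past, and the intermediate value theorem supplies a level whose time scale matches the waiting time exactly. The constants can be chosen in an order that makes the two cases exhaustive.

Several of our tools are adapted from earlier work. Lemmas~\ref{loglemma} and~\ref{persistence} are variants of the logarithmic argument of \cite{CD}, which is also used in \cite{HL2}. The observation needed here is that, once started from a good time slice, this argument requires no assumption on $\theta$. The convergence theorem combines the truncation method of \cite{LM,KKP,L} with Minty's trick, and the proof of lower semicontinuity follows \cite{K,Liao}. We construct the solution by classical penalization \cite{Lions}; the same penalty is used for the $p$-parabolic equation in \cite{AP}.

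Section~\ref{prelim} fixes the assumptions and the notation. Section~\ref{useful} contains the energy estimates and the convergence theorem. In Section~\ref{quantitative} we prove the reduction of oscillation (Theorem~\ref{two}) and the H\"older continuity of weak solutions. Section~\ref{obstacle} treats the obstacle problem.

\section{Preliminaries}\label{prelim}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded open set and $0<T<\infty$. The function $g:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing and positive on $(0,\infty)$, and $G(s):=\int_0^sg$ satisfies \eqref{orlicz}. We put $\gamma(s):=G(s)/s$ and $\gamma(0):=0$. The field $\A$ is measurable in $(x,t)$ and continuous in $\xi$, and
\begin{equation}\label{growth}
\A(x,t,\xi)\cdot\xi\ge\nu G(|\xi|),\qquad|\A(x,t,\xi)|\le L\gamma(|\xi|)
\end{equation}
for almost every $(x,t)$ and all $\xi$, where $0<\nu\le1\le L$. In Theorem~\ref{limit} and Section~\ref{obstacle}, and only there, we also assume
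\begin{equation}\label{monotone}
\big(\A(x,t,\xi_1)-\A(x,t,\xi_2)\big)\cdot(\xi_1-\xi_2)\ge0 .
\end{equation}
Outside $\Omega_T$ we set $\A(x,t,\xi):=\gamma(|\xi|)\xi/|\xi|$, which preserves both conditions. We abbreviate $\A(x,t,Du)$ to $\A(Du)$.

\subsection{Notation}

The \emph{data} are $n,g_0,g_1,\nu,L$. Constants $c,c_1,c_2\ge1$ depend only on the data unless stated otherwise, and $c$ may change between occurrences. We write $s_+=\max\{s,0\}$, and $\partial_p(\D\times(t_1,t_2))$ is the union of $\overline\D\times\{t_1\}$ and $\partial\D\times(t_1,t_2)$. For $k,\rho>0$ and $z_0=(x_0,t_0)$ let
\[
\theta(k,\rho):=\frac{k^2}{G(k/\rho)},\qquad
Q^k_\rho(z_0):=B_\rho(x_0)\times\big(t_0-\theta(k,\rho),t_0+\theta(k,\rho)\big),
\]
and let $\theta(k):=\theta(k,1)$. Centers are often omitted. The $\essliminf$-regularization of a function $u$ on $\Omega_T$ is
\[
\hat u(z):=\lim_{r\to0}\ \essinf_{\{z'\in\Omega_T:\,|z'-z|<r\}}u,
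\]
and $u$ is called regularized if $u=\hat u$ everywhere.

\subsection{Properties of $G$ and basic inequalities}

By \eqref{orlicz}, for $s>0$ and $0<a\le1$,
\begin{equation}\label{doubling}
a^{g_1}G(s)\le G(as)\le a^{g_0}G(s),\qquad g_0-1\le\frac{s\gamma'(s)}{\gamma(s)}\le g_1-1 .
\end{equation}
Consequently, for $0<a\le1$,
\begin{equation}\label{theta}
a^{g_1}\le\frac{\theta(k,a\rho)}{\theta(k,\rho)}\le a^{g_0},\qquad
a\le\frac{\theta(ak,\rho)}{\theta(k,\rho)}\le a^{-g_1},
\end{equation}
and, for $r\ge0$ and $s>0$,
\begin{equation}\label{quotient}
(r/s)^q\le1+G(r)/G(s)\qquad\text{if }1\le q\le g_0 .
\end{equation}
Distinguishing the cases $s\le\eps\varphi r$ and $s>\eps\varphi r$, we obtain Young's inequality in the form
\begin{equation}\label{young}
\gamma(r)\varphi^{g_1-1}s\le\eps G(r)\varphi^{g_1}+\eps^{1-g_1}G(s),\qquad r,s\ge0,\quad\varphi\in[0,1],\quad\eps\in(0,1].
\end{equation}

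Level sets will be measured with the probability measure
\[
d\mu:=\frac{\phi^{g_1}\dx}{\int\phi^{g_1}\dx},\qquad\phi(x):=\min\{1,(3-|x|)_+\}.
\]
Note that $|E\cap B_2|\le|B_3|\,\mu(E)$ for measurable $E$. We recall a standard weighted inequality.

\begin{Lemma}\label{isoperimetric}
If $w\in W^{1,1}(B_3)$ and $h<k$, then
\[
(k-h)\,\mu(\{w\le h\})\,\mu(\{w\ge k\})\le c\int|Dw|\,d\mu .
\]
\end{Lemma}
\begin{proof}
The left side is at most $\iint|w(x)-w(y)|\,d\mu(x)\,d\mu(y)$, and in estimating this integral we may take $w$ smooth. For $z=(1-s)x+sy$ with $0\le s\le1$ we have $\phi(x)\phi(y)\le\phi(z)$. Hence the integral is at most
\[
c\int_0^1\!\int_{B_3}\!\int_{B_3}|Dw(z)|\phi(z)^{g_1}\dx\,dy\ds .
\]
Now use $z$ as a variable in place of $x$ if $s\le1/2$, and in place of $y$ otherwise.
\end{proof}

\subsection{Orlicz spaces}

Let $\K=\D\times I$ be a bounded open cylinder. The space $V^G(\K)$ consists of the functions $u$ such that $u$ and its weak spatial gradient belong to $L^G(\K)$. Its closed subspace $V_0^G(\K)$ is defined by requiring $u(\cdot,t)\in W^{1,G}_0(\D)$ for almost every $t$. We put $V^{2,G}(\K):=V^G(\K)\cap L^\infty(I;L^2(\D))$.

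We use the following standard facts; see \cite[Chapter~8]{AF} and \cite{Lie}. Both $G$ and its conjugate $\widetilde G$ are doubling. Hence $L^G$ is reflexive with dual $L^{\widetilde G}$, and mollifications converge in both spaces. Poincar\'e's inequality holds in $W_0^{1,G}(\D)$. If $w\in W^{1,G}(\D)$ and $0\le w\le w_0\in W^{1,G}_0(\D)$, then $w\in W^{1,G}_0(\D)$. Finally, $\widetilde G(\gamma(s))\le G(s)$, so $\Xi\mapsto\A(\cdot,\Xi)$ is bounded and continuous from $L^G$ to $L^{\widetilde G}$.

\section{Useful results for supersolutions}\label{useful}

Here we justify the test functions used later, and we show that bounded pointwise limits of supersolutions are supersolutions.

\begin{Definition}
Let $U\subset\R^{n+1}$ be open. We call $u\in V^{2,G}_{\rm loc}(U)$ a \emph{weak supersolution} in $U$ if
\[
\int_U\big[-u\,\partial_t\zeta+\A(Du)\cdot D\zeta\big]\dx\dt\ge0
\]
for all nonnegative $\zeta\in C_c^\infty(U)$. A \emph{weak subsolution} satisfies the reverse inequality, and a \emph{weak solution} satisfies both. We write $v\in\Sp(U)$ if $v$ is a nonnegative weak supersolution in $U$ for some field satisfying \eqref{growth} with the given $G,\nu,L$.
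\end{Definition}

If $u\le k$ is a weak subsolution in $U$, then $k-u\in\Sp(U)$, with the field $-\A(x,t,-\xi)$.

\begin{Lemma}\label{chain}
Let $\K=\D\times I$ be a bounded cylinder. Suppose that $w\in V^G(\K)$, $F\in L^{\widetilde G}(\K;\R^n)$ and $h\in L^\infty(\K)$ satisfy $\partial_tw-\divergence F\le h$ in distributions. Let $\Phi\in C^1(\R)$ have a nonnegative, bounded, Lipschitz derivative. Let $\zeta\ge0$ be Lipschitz and vanish for $t$ near the endpoints of $I$. Assume that either
\begin{enumerate}[(a)]
\item $\zeta$ vanishes near $\partial\D\times I$, or
\item $\Phi'=0$ on $(-\infty,0]$ and $w\le w_0$ for some $w_0\in V_0^G(\K)$.
\end{enumerate}
Then
\[
\int_\K\big[-\Phi(w)\partial_t\zeta+F\cdot D(\Phi'(w)\zeta)\big]\dx\dt\le\int_\K h\,\Phi'(w)\zeta\dx\dt .
\]
\end{Lemma}
\begin{proof}
Let the subscript $\eps$ denote mollification in time. For $t$ in a compact subinterval of $I$ and small $\eps$, the inequality
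\[
\int_\D\big[\partial_tw_\eps\,\varphi+F_\eps\cdot D\varphi\big]\dx\le\int_\D h_\eps\varphi\dx
\]
holds for nonnegative $\varphi\in C_c^\infty(\D)$, and by approximation for nonnegative bounded $\varphi\in W_0^{1,G}(\D)$. We may take $\varphi=\Phi'(w_\eps)\zeta$. This is clear in case (a), and in case (b) this function lies between $0$ and a multiple of $|(w_0)_\eps|$. Integration in time gives the assertion for $w_\eps,F_\eps,h_\eps$.

Along a sequence $\eps\to0$, the functions $\Phi'(w_\eps)\zeta$ converge boundedly almost everywhere to $\Phi'(w)\zeta$. Their gradients are bounded in $L^G$ and therefore converge weakly. Since $F_\eps\to F$ in $L^{\widetilde G}$ and $(w_\eps,h_\eps)\to(w,h)$ in $L^1$ on the support of $\zeta$, we can pass to the limit.
\end{proof}

Let $v\in\Sp(\D\times I)$. We call $t\in I$ \emph{regular} if it is a Lebesgue point of $t\mapsto v(\cdot,t)\in L^1(\D')$ for every $\D'\Subset\D$. Almost every $t$ is regular. Let $f\ge0$ be Lipschitz with compact support in $[0,\infty)$, and put $H(s):=\int_s^\infty f$. Apply Lemma~\ref{chain} to $w=-v$, with $\Phi(-s)=H(s)$ for $s\ge0$, and approximate $\chi_{(t_1,t_2)}$ by piecewise linear functions. This gives
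\begin{equation}\label{basic}
\int_\D H(v)\zeta\dx\bigg|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_\D\big[H(v)\partial_t\zeta+\A(Dv)\cdot D(f(v)\zeta)\big]\dx\dt
\end{equation}
for all regular $t_1<t_2$ and all Lipschitz $\zeta\ge0$ vanishing near $\partial\D\times I$.

\begin{Lemma}[Caccioppoli inequality]\label{caccioppoli}
Let $v\in\Sp(\D\times I)$ and $k>0$. Let $\varphi$ be Lipschitz, with $0\le\varphi\le1$, and vanish near $\partial\D\times I$. Then for regular $t_1<t_2$,
\begin{multline*}
\int_\D(k-v)_+^2\varphi^{g_1}\dx\bigg|_{t_1}^{t_2}+\nu\int_{t_1}^{t_2}\!\!\int_\D G(|D(k-v)_+|)\varphi^{g_1}\dx\dt\\
\le c\int_{t_1}^{t_2}\!\!\int_\D\big[G(k|D\varphi|)+k^2|\partial_t\varphi|\big]\chi_{\{v<k\}}\dx\dt .
\end{multline*}
\end{Lemma}
\begin{proof}
Take $f(s)=2(k-s)_+$ and $\zeta=\varphi^{g_1}$ in \eqref{basic}, and use \eqref{growth} and \eqref{young}.
\end{proof}

\subsection{Convergence of supersolutions}

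Without strict monotonicity we cannot rely on pointwise convergence of the gradients. It is enough to identify the weak limit of the fluxes.

\begin{Theorem}\label{limit}
Assume \eqref{growth} and \eqref{monotone}. Let $u_i$ be weak supersolutions (subsolutions) in $U$ with $|u_i|\le M$ and $u_i\to u$ almost everywhere. Then $(\A(Du_i))$ is bounded in $L^{\widetilde G}_{\rm loc}(U)$, and $u$ is a weak supersolution (subsolution) in $U$.
\end{Theorem}
\begin{proof}
It suffices to treat supersolutions. Lemma~\ref{caccioppoli}, applied to $u_i+M$ with $k=2M+1$, bounds $Du_i$ in $L^G_{\rm loc}$ and hence $\A(Du_i)$ in $L^{\widetilde G}_{\rm loc}$. Thus $u\in V^{2,G}_{\rm loc}(U)$, and along a subsequence $Du_i\rightharpoonup Du$ and $\A(Du_i)\rightharpoonup F$ weakly on compact sets. The nonnegative measures $\Lambda_i:=\partial_tu_i-\divergence\A(Du_i)$ converge as distributions to $\Lambda:=\partial_tu-\divergence F$. So their masses are locally bounded and $\Lambda\ge0$. It remains to prove $F=\A(Du)$.

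Let $E\subset U$ be a compact set on which $u_i\to u$ uniformly, and take $0\le\zeta\in C_c^\infty(U)$ with $\zeta=1$ on $E$. Put $w_i:=u_i-u$ and $T_\delta(s):=\max\{-\delta,\min\{s,\delta\}\}$. Mollify the identity
\[
\partial_tw_i-\divergence(\A(Du_i)-F)=\Lambda_i-\Lambda
\]
in space and time, multiply by $T_\delta((w_i)_\eps)\zeta$, integrate, and let $\eps\to0$. Since $|T_\delta|\le\delta$ and $|\int_0^sT_\delta|\le2M\delta$ for $|s|\le2M$, we get
\[
\int_U(\A(Du_i)-F)\cdot DT_\delta(w_i)\,\zeta\dx\dt\le C\delta
\]
with $C$ independent of $i$ and $\delta$. As $DT_\delta(w_i)\rightharpoonup0$, replacing $F$ by $\A(Du)$ does not change the upper limit of the left side. The new integrand is nonnegative by \eqref{monotone}, and $|w_i|<\delta$ on $E$ for large $i$. Since $\delta$ is arbitrary,
\[
\lim_{i\to\infty}\int_E(\A(Du_i)-\A(Du))\cdot(Du_i-Du)\dx\dt=0 .
\]
Therefore $\int_E\A(Du_i)\cdot Du_i\to\int_EF\cdot Du$, and \eqref{monotone} yields
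\[
\int_E(F-\A(\Xi))\cdot(Du-\Xi)\dx\dt\ge0\qquad\text{for all }\Xi\in L^G(E;\R^n).
\]
Taking $\Xi=Du-s\Xi'$, dividing by $s>0$ and letting $s\to0$, we find $F=\A(Du)$ almost everywhere on $E$. By Egorov's theorem, countably many such sets cover almost all of $U$.
\end{proof}

\section{Quantitative properties of solutions}\label{quantitative}

In this section only \eqref{growth} is assumed. We shall use the following scaling. If $v$ is of class $\Sp$, then
\begin{equation}\label{scaling}
\bar v(x,t):=k^{-1}v\big(x_0+\rho x,\,t_0+\theta(k,\rho)t\big)
\end{equation}
is of class $\Sp$ with the same $\nu,L$ and with $G$ replaced by $\bar G(s):=G(ks/\rho)/G(k/\rho)$. The function $\bar G$ satisfies \eqref{orlicz} and $\bar G(1)=1$.

The first step is De Giorgi's lemma, with explicit dependence on the height of the cylinder.

\begin{Lemma}\label{degiorgi}
For $a\in(0,1)$ there is $\sigma_*(a)\in(0,1/4)$, depending only on $a$ and the data, with the following property. Let $0<\delta\le1$, $\tau=\delta\theta(k,\rho)$, $Q=B_\rho\times(t_0-\tau,t_0)$ and $v\in\Sp(Q)$. If
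\[
|Q\cap\{v<k\}|\le\sigma_*(a)\,\delta^n|Q|,
\]
then $v\ge ak$ almost everywhere in $B_{\rho/2}\times(t_0-\tau/2,t_0)$.
\end{Lemma}
\begin{proof}
By \eqref{scaling} we may assume $k=\rho=G(1)=1$ and $t_0=0$. Set $r_j=\frac12+2^{-j-1}$, $k_j=a+(1-a)2^{-j}$, and
\[
Q_j=B_{r_j}\times(-\delta r_j,0),\qquad Y_j=\delta^{-1}|Q_j\cap\{v<k_j\}| .
\]
Choose a cutoff $\varphi$ that equals $1$ on $Q_{j+1}$ and vanishes near $\partial_pQ_j$, with $|D\varphi|+\delta|\partial_t\varphi|\le c2^j$. For $w=(k_j-v)_+\varphi^{g_1}$, Lemma~\ref{caccioppoli} and \eqref{quotient} with $q=1$ give
\[
\esssup_t\int w^2\dx+\int_{Q_j}|Dw|\dx\dt\le c2^{g_1j}Y_j .
\]
On each time slice, the inequalities of H\"older and Sobolev give $\int w^{1+2/n}\le c(\int w^2)^{1/n}\int|Dw|$. Hence
\[
\big((1-a)2^{-j-1}\big)^{1+2/n}\delta Y_{j+1}\le\int_{Q_j}w^{1+2/n}\dx\dt\le c\big(2^{g_1j}Y_j\big)^{1+1/n}.
\]
Thus $Y_{j+1}\le C\delta^{-1}b^jY_j^{1+1/n}$, where $C,b>1$ depend on $a$ and the data. If $Y_0\le\delta^nC^{-n}b^{-n^2}$, then $Y_j\le b^{-nj}Y_0$ by induction, and the claim follows.
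\end{proof}

In the next four lemmas $v\in\Sp(B_4\times I)$, where $I$ is an open interval and $B_4$ is centered at the origin. We write
\[
m(t,k):=\mu(\{v(\cdot,t)<k\}).
\]
Smallness of $m$ on one time slice gives a pointwise bound after a waiting time comparable to $\theta(k)$.

\begin{Lemma}\label{slice}
There are $\delta_0,\sigma_0\in(0,1)$, depending only on the data, with the following property. If $t_1$ is regular, $t_2:=t_1+\delta_0\theta(k)\le\sup I$, and $m(t_1,2k)\le\sigma_0$, then
\[
v\ge k/2\qquad\text{almost everywhere in }B_{1/2}\times\big(\tfrac12(t_1+t_2),t_2\big).
\]
\end{Lemma}
\begin{proof}
For $0\le i\le n+1$ let $r_i=2-i/(n+1)$, and let $y_i$ be the supremum of $|B_{r_i}\cap\{v(\cdot,t)<r_ik\}|$ over regular $t\in(t_1,t_2)$. Apply Lemma~\ref{caccioppoli} at the level $r_ik$, with a time-independent cutoff between $B_{r_{i+1}}$ and $B_{r_i}$. It gives
\[
\frac{k^2}{(n+1)^2}\,y_{i+1}\le4k^2|B_3|\sigma_0+c\,G(k)\,\delta_0\theta(k)\,y_i ,
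\]
that is, $y_{i+1}\le c(\sigma_0+\delta_0y_i)$. With $\sigma_0:=\delta_0^{n+1}$ we obtain $y_{n+1}\le c\delta_0^{n+1}$. For small $\delta_0$ this is at most $\sigma_*(1/2)\delta_0^n|B_1|$, and Lemma~\ref{degiorgi} applies in $B_1\times(t_1,t_2)$.
\end{proof}

Good slices will be both produced and propagated by one logarithmic estimate. For $k>0$ and $0<\eps<1/2$ define $\ell_\eps:=\log\frac1{2\eps}$ and
\[
f(s):=\Big(\frac1{\gamma(s+\eps k)}-\frac1{\gamma(k)}\Big)_+,\qquad H(s):=\int_s^\infty f,\qquad Z(t):=\int H(v(\cdot,t))\,d\mu .
\]

\begin{Lemma}\label{loglemma}
For all regular $t_1<t_2$,
\begin{equation}\label{log}
Z(t_2)-Z(t_1)\le\int_{t_1}^{t_2}\Big(c_1-\frac1{c_1}\big[\ell_\eps\,m(t,\eps k)\,(1-m(t,k))\big]^{g_0}\Big)\dt .
\end{equation}
\end{Lemma}
\begin{proof}
We use \eqref{basic} with $\zeta=\phi^{g_1}$. Put $V=v+\eps k$ and $w=\log\min\{V,k\}$. Where $V<k$, \eqref{doubling} gives
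\[
f'(v)=-\frac{\gamma'(V)}{\gamma(V)^2}\le-\frac{g_0-1}{G(V)},\qquad f(v)\le\frac V{G(V)} .
\]
There, by \eqref{growth}, \eqref{young} and \eqref{quotient},
\begin{align*}
\A(Dv)\cdot D(f(v)\phi^{g_1})
&\le\frac{-\nu(g_0-1)G(|Dv|)\phi^{g_1}+g_1L\gamma(|Dv|)\phi^{g_1-1}V}{G(V)}\\
&\le c-\frac1c\,\frac{G(|Dv|)}{G(V)}\phi^{g_1}\le c-\frac1c|Dw|^{g_0}\phi^{g_1}.
\end{align*}
Where $V\ge k$, both the left side and $Dw$ vanish almost everywhere. Finally, $w\le\log(2\eps k)$ on $\{v<\eps k\}$ and $w=\log k$ on $\{v\ge k\}$. So Lemma~\ref{isoperimetric} and Jensen's inequality give, for almost every $t$,
\[
\big[\ell_\eps\,m(t,\eps k)(1-m(t,k))\big]^{g_0}\le c\int|Dw|^{g_0}\,d\mu .\qedhere
\]
\end{proof}

\begin{Lemma}\label{goodslice}
For $\beta,\sigma\in(0,1)$ and $M\ge1$ there is $\eps\in(0,1/2)$, depending only on $\beta,\sigma,M$ and the data, with the following property. Let $J\subset I$ be an interval of length $\tau$, and let $E\subset J$ satisfy $|E|\ge\tau/2$. Suppose that
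\[
m(t,k)\le1-\beta\ \text{ for almost every }t\in E,\qquad\theta\le M\tau\ \text{ on }[\eps k,k].
\]
Then $m(t_1,\eps k)\le\sigma$ for some regular $t_1\in E$.
\end{Lemma}
\begin{proof}
We have
\[
0\le Z\le H(0)\le\int_{\eps k}^k\frac{ds}{\gamma(s)}=\int_{\eps k}^k\theta(s)\frac{ds}s\le M\tau\log\frac1\eps .
\]
If the conclusion fails, then \eqref{log}, with times tending to the endpoints of $J$, gives
\[
\frac{(\ell_\eps\sigma\beta)^{g_0}}{2c_1}\le c_1+M\log\frac1\eps .
\]
Since $g_0>1$, this is false when $\eps$ is small enough.
\end{proof}

The next lemma involves neither $\theta$ nor the length of $I$.

\begin{Lemma}\label{persistence}
For $\beta\in(0,1)$ and $\sigma\in(0,1/2)$ there is $\lambda\in(0,1)$, depending only on $\beta,\sigma$ and the data, with the following property. Suppose that $t_1$ is regular, $m(t_1,k)\le\sigma$, and $m(t,k)\le1-\beta$ for almost every $t>t_1$ in $I$. Then $m(t,\lambda k)\le2\sigma$ for all regular $t>t_1$.
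\end{Lemma}
\begin{proof}
Fix $\eps$ so small that $(\ell_\eps\sigma\beta)^{g_0}\ge c_1^2$ and $(2\eps)^{g_0-1}\le1/2$, and let $\lambda_0=2^{-g_1-2}\eps^2$. With suprema taken over regular $t>t_1$, we claim that for $Y\ge2\sigma$,
\begin{equation}\label{claim}
\sup_tm(t,k)\le Y\quad\Longrightarrow\quad\sup_tm(t,\lambda_0k)\le(1-\eps/4)Y .
\end{equation}
The hypotheses of the lemma remain true when $k$ is decreased. Hence \eqref{claim} can be iterated from $Y=1$. This proves the lemma with $\lambda=\lambda_0^N$, where $N$ is the first integer such that $(1-\eps/4)^N<2\sigma$.

To prove \eqref{claim}, put $Z_*:=(1-\eps/2)YH(0)$. Then $Z(t_1)\le\sigma H(0)\le Z_*$. Since $f$ is nonincreasing and vanishes beyond $k$, we have $\int_0^{\eps k}f\ge\eps H(0)$. So at a regular time $t>t_1$ with $m(t,\eps k)\le\sigma$,
\[
Z(t)=\int_0^kf(s)m(t,s)\ds\le YH(0)-\frac Y2\int_0^{\eps k}f(s)\ds\le Z_* .
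\]
By the choice of $\eps$, the integrand in \eqref{log} is therefore nonpositive for almost every $t>t_1$ with $Z(t)>Z_*$.

Given a regular $t>t_1$, let $s_*$ be the supremum of the regular times $s\in[t_1,t]$ with $Z(s)\le Z_*$. For each such $s$, \eqref{log} gives $Z(t)\le Z_*+c_1(s_*-s)$. Letting $s\to s_*$, we conclude that $Z(t)\le Z_*$.

Next, \eqref{doubling} gives $\gamma(2\eps k)\le\gamma(k)/2$, and so
\[
f(\eps k)\ge\frac1{2\gamma(2\eps k)}\ge2^{-g_1}f(0),\qquad H(0)\ge2^{-g_1}\eps kf(0).
\]
It follows that $H(\lambda_0k)\ge H(0)-\lambda_0kf(0)\ge(1-\eps/4)H(0)$. Consequently
\[
m(t,\lambda_0k)\le\frac{Z(t)}{H(\lambda_0k)}\le\frac{1-\eps/2}{1-\eps/4}\,Y\le(1-\eps/4)Y .\qedhere
\]
\end{proof}

\begin{Proposition}\label{expansion}
For $\beta\in(0,1)$ and $M\ge1$ there is $\kappa\in(0,1)$, depending only on $\beta,M$ and the data, with the following property. Let $v\in\Sp(B_4\times(-2\tau,0))$, and suppose that
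\[
m(t,k)\le1-\beta\ \text{ for almost every }t\in(-2\tau,0),\qquad\theta\le M\tau\ \text{ on }[\kappa k,k].
\]
Then $v\ge\kappa k/2$ almost everywhere in $B_{1/2}\times(-\theta(\kappa k)/(2M),0)$.
\end{Proposition}
\begin{proof}
Let $\sigma=\frac12(3M)^{-n}\sigma_*(1/2)$. Take $\eps$ from Lemma~\ref{goodslice} and $\lambda$ from Lemma~\ref{persistence}, and set $\kappa=\lambda\eps$. The first lemma gives a regular $t_1\in(-2\tau,-\tau)$ with $m(t_1,\eps k)\le\sigma$. The second, at the level $\eps k$, gives $m(t,\kappa k)\le2\sigma$ for almost every $t\in(-\tau,0)$. The cylinder $Q=B_1\times(-\theta(\kappa k)/M,0)$ has height at most $\tau$, so
\[
|Q\cap\{v<\kappa k\}|\le2\cdot3^n\sigma|Q|=\sigma_*(1/2)M^{-n}|Q| .
\]
Apply Lemma~\ref{degiorgi} with $\delta=1/M$.
\end{proof}

We come to the main result of the section. It is stated for two supersolutions, possibly of different equations, because this is the form that the obstacle problem requires.

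\begin{Theorem}\label{two}
There is $\eta\in(0,1)$, depending only on the data, with the following property. Let $v_1,v_2\in\Sp(Q^k_\rho(z_0))$ satisfy $\max\{v_1,v_2\}\ge k$ almost everywhere. Then, for $i=1$ or for $i=2$,
\[
v_i\ge\eta k\qquad\text{almost everywhere in }Q^k_{\eta\rho}(z_0).
\]
\end{Theorem}
\begin{proof}
It suffices to find $A\ge1$ and $\eta_0\in(0,1/2)$, depending only on the data, for which the following holds.
\begin{itemize}
\item[$(*)$] If $G(1)=1$, $v_1,v_2\in\Sp(B_4\times(-A,0))$ and $\max\{v_1,v_2\}\ge1$, then one of $v_1,v_2$ is at least $\eta_0$ almost everywhere in $B_{1/2}\times(-2\eta_0,0)$.
\end{itemize}
Indeed, let $r=\rho/(4A)$ and apply the scaling \eqref{scaling} with radius $r$ at the point $(x_0,t_0+\eta_0\theta(k,r))$. By \eqref{theta}, the cylinder $B_4\times(-A,0)$ corresponds to a subset of $Q^k_\rho(z_0)$, while $B_{1/2}\times(-2\eta_0,0)$ corresponds to a set containing $Q^k_{\eta_0r/2}(z_0)$. So we can take $\eta=\eta_0/(8A)$.

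We now prove $(*)$, writing $m_i$ for the function $m$ associated with $v_i$. The sets $\{v_1<1\}$ and $\{v_2<1\}$ are essentially disjoint, so
\begin{equation}\label{half}
\min\{m_1(t,1),m_2(t,1)\}\le1/2\qquad\text{for almost every }t .
\end{equation}
Moreover $s\le\theta(s)\le s^{-g_1}$ for $0<s\le1$, by \eqref{theta}. Lemma~\ref{caccioppoli} with $k=1$ and $\varphi=\phi$ gives, for regular $s<t$,
\begin{equation}\label{short}
(7/8)^2\,m_i(t,1/8)\le m_i(s,1)+c_2(t-s).
\end{equation}

{\bf Choice of constants.} Take $\delta_0,\sigma_0$ from Lemma~\ref{slice}. Let $\eps_0$ be given by Lemma~\ref{goodslice} for $(\beta,\sigma,M)=(1/2,\sigma_0,1)$. Put
\[
\tau_0:=(2/\eps_0)^{g_1},\qquad A:=2\tau_0,\qquad\Theta:=A/\delta_0,\qquad\tau_1:=1/(48c_2).
\]
Last, let $\kappa$ be given by Proposition~\ref{expansion} for $\beta=1/4$ and $M:=\Theta/\tau_1$. All these numbers depend only on the data. One of the following two cases occurs.

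{\bf Fast case: $\theta\le\Theta$ on $[\kappa/8,1]$.} By \eqref{half} there are an index $i$ and a time $s\in(-3\tau_1,-2\tau_1)$, regular for $v_i$, with $m_i(s,1)\le1/2$. By \eqref{short},
\[
m_i(t,1/8)\le\frac{64}{49}\Big(\frac12+\frac1{16}\Big)<\frac34\qquad\text{for almost every }t\in(-2\tau_1,0).
\]
Proposition~\ref{expansion} applies with $k=1/8$ and $\tau=\tau_1$. Since $\theta(\kappa/8)\ge\kappa/8$, it gives $v_i\ge\kappa/16$ almost everywhere in $B_{1/2}\times(-\kappa/(16M),0)$.

{\bf Slow case: $\theta(k_*)>\Theta$ for some $k_*\in[\kappa/8,1]$.} We have $\theta\le\tau_0<\Theta$ on $[\eps_0/2,1]$, so $k_*<\eps_0/2$. By \eqref{half} there is an index $i$ such that $m_i(t,1)\le1/2$ on a subset of $(-2\tau_0,-\tau_0)$ of measure at least $\tau_0/2$. Lemma~\ref{goodslice} with $k=1$ and $\tau=\tau_0$ gives a regular $t_1\in(-2\tau_0,-\tau_0)$ with $m_i(t_1,\eps_0)\le\sigma_0$. Now
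\[
\delta_0\theta(\eps_0/2)\le\tau_0<-t_1<A<\delta_0\theta(k_*).
\]
As $\theta$ is continuous, there is $k\in(k_*,\eps_0/2)$ with $t_1+\delta_0\theta(k)=0$. For this level $m_i(t_1,2k)\le m_i(t_1,\eps_0)\le\sigma_0$. Lemma~\ref{slice} gives $v_i\ge k/2\ge\kappa/16$ almost everywhere in $B_{1/2}\times(t_1/2,0)$, and $t_1/2<-1/2$.

In both cases $(*)$ holds with $\eta_0=\kappa/(32M)$.
\end{proof}

At the boundary we shall use the following counterpart for a single supersolution.

\begin{Lemma}\label{boundary}
Let $v\in\Sp(Q^k_\rho(z_0))$, and assume that either
\begin{enumerate}[(i)]
\item $v\ge k$ for $t<t_0$, or
\item $v\ge k$ for $x\in S$, where $|S\cap B_r(x_0)|\ge\beta|B_r|$ for some $\beta>0$ and all $r\le\rho$.
\end{enumerate}
Then $v\ge\eta k$ almost everywhere in $Q^k_{\eta\rho}(z_0)$. Here $\eta\in(0,1)$ depends only on the data and, in case (ii), on $\beta$.
\end{Lemma}
\begin{proof}
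In case (i) let $\eta=\sigma_*(1/2)$. Apply Lemma~\ref{degiorgi} with $\delta=1$ in the cylinder of radius $\rho$ whose top is at time $t_0+\eta\theta(k,\rho)$. The resulting smaller cylinder contains $Q^k_{\eta\rho}(z_0)$, since $\eta<1/4$.

In case (ii) take $\kappa$ from Proposition~\ref{expansion} for the parameters $3^{-n}\beta$ and $M=1$. Put $\tau=\kappa^{-g_1}$, $A=2\tau$ and $\eta_0=\kappa/4$, and rescale as at the beginning of the previous proof. Then $m(t,1)\le1-3^{-n}\beta$ for almost every $t$, and $\theta\le\tau$ on $[\kappa,1]$. By the proposition, the rescaled function is at least $\eta_0$ in $B_{1/2}\times(-2\eta_0,0)$. Scaling back gives the claim.
\end{proof}

To iterate these results, call $\omega:(0,R]\to(0,\infty)$ \emph{$\alpha$-admissible} if $\omega$ is nondecreasing and $r^{-\alpha}\omega(r)$ is nonincreasing. Write $Q(r):=Q_r^{\omega(r)}(z_0)$. If $\alpha\le(g_0-1)/g_1$, then \eqref{theta} and the bounds $a^\alpha\omega(r)\le\omega(ar)\le\omega(r)$ give
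\begin{equation}\label{heights}
a^{g_1+1}\le\frac{\theta(\omega(ar),ar)}{\theta(\omega(r),r)}\le a,\qquad0<a\le1 .
\end{equation}
In particular, the cylinders $Q(r)$ are nested and shrink to $z_0$.

\begin{Lemma}\label{iteration}
For $\eta\in(0,1)$ there is $\alpha\in(0,(g_0-1)/g_1]$, depending only on $\eta,g_0,g_1$, with the following property. Let $\omega$ be $\alpha$-admissible. Let $\mathcal O$ be a function of the cylinders centered at $z_0$ and contained in $Q(R)$, nondecreasing under inclusion. Suppose that $\mathcal O(Q(R))\le2\omega(R)$ and that, for every $r\le R$,
\begin{equation}\label{step}
\mathcal O(Q(r))\le2\omega(r)\quad\Longrightarrow\quad\mathcal O\big(Q^{\omega(r)}_{\eta r}\big)\le(2-\eta)\omega(r).
\end{equation}
Then $\mathcal O(Q(r))\le4\omega(r)$ for all $r\le R$.
\end{Lemma}
\begin{proof}
Let $a=\eta^{g_1}$, and take $\alpha$ so small that $a^\alpha\ge1-\eta/2$. By \eqref{heights} and \eqref{theta} we have $Q(ar)\subset Q^{\omega(r)}_{\eta r}$. Also $(2-\eta)\omega(r)\le2\omega(ar)$. By induction, $\mathcal O(Q(a^jR))\le2\omega(a^jR)$ for all $j$. For $a^{j+1}R<r\le a^jR$ we have $\omega(a^jR)\le2\omega(r)$, which finishes the proof.
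\end{proof}

\begin{Theorem}\label{holder}
Assume \eqref{orlicz} and \eqref{growth}. There is $\alpha\in(0,1)$, depending only on the data, with the following property. If $u$ is a weak solution in $Q^K_R(z_0)$ whose essential oscillation is at most $K$, then for $0<r\le R$,
\[
\essosc_{B_r(x_0)\times(t_0-\tau_r,t_0+\tau_r)}u\le4K\Big(\frac rR\Big)^\alpha,\qquad\tau_r:=\Big(\frac rR\Big)^{g_1+1}\theta(K,R).
\]
In particular, every locally bounded weak solution of \eqref{eq} has a locally H\"older continuous representative.
\end{Theorem}
\begin{proof}
Take $\eta$ from Theorem~\ref{two} and $\alpha$ from Lemma~\ref{iteration}. Let $\omega(r)=K(r/R)^\alpha$ and $\mathcal O(Q)=\essosc_Qu$. If $\mathcal O(Q(r))\le2\omega(r)$, then Theorem~\ref{two} applies with $k=\omega(r)$ to $v_1=u-\essinf_{Q(r)}u$ and $v_2=2k-v_1$. This proves \eqref{step}. The estimate follows from Lemma~\ref{iteration} and \eqref{heights}.
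\end{proof}

\begin{Remark}
Theorem~\ref{holder} also covers fields $\A(x,t,u,\xi)$, since the given solution can be absorbed into the dependence on $(x,t)$. Local boundedness cannot be omitted for $g_0$ close to $1$, even for the $p$-Laplacian \cite{D93}. For $g_0>2n/(n+2)$ it is proved in \cite[Section~4]{L}.
\end{Remark}

We close the section with the lower semicontinuity of supersolutions.

\begin{Theorem}\label{lsc}
If a weak supersolution $u$ in $\Omega_T$ is bounded from below, then $u=\hat u$ almost everywhere.
\end{Theorem}
\begin{proof}
We may assume $u\ge1$. The function $\vartheta(r):=\theta(1,r)$ has a subadditive inverse, because $\vartheta(r)/r$ is increasing. So the cylinders $Q^1_r(z)$ are the balls of the metric $\max\{|x-x'|,\vartheta^{-1}(|t-t'|)\}$. By \eqref{theta}, Lebesgue measure is doubling for this metric. Hence almost every $z_0$ is a Lebesgue point of $u$ with respect to these cylinders \cite[Theorem~1.8]{H}. At such a point $\hat u(z_0)\le u(z_0)$.

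Conversely, let $0<k<u(z_0)$ and $a\in(0,1)$, and consider
\begin{equation}\label{shifted}
P_r:=B_r(x_0)\times\big(t_0-\tfrac34\theta(k,r),\,t_0+\tfrac14\theta(k,r)\big).
\end{equation}
By \eqref{theta} there is $C$, independent of $r$, such that $P_r\subset Q^1_{Cr}(z_0)$, and these two sets have comparable measures. Thus $|P_r\cap\{u<k\}|/|P_r|\to0$ as $r\to0$. Lemma~\ref{degiorgi} gives $u\ge ak$ almost everywhere near $z_0$, whence $\hat u(z_0)\ge ak$. Let $a\to1$ and $k\to u(z_0)$.
\end{proof}

\section{Obstacle problem}\label{obstacle}

From now on we assume \eqref{orlicz}, \eqref{growth} and \eqref{monotone}, and $\psi\in L^\infty(\Omega_T)$. The notion of solution is that of \cite{LP,L}.

\begin{Definition}
The \emph{solution to the obstacle problem} with obstacle $\psi$ is the least element of the class of regularized weak supersolutions $v$ in $\Omega_T$ with $v\ge\psi$ almost everywhere.
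\end{Definition}

Adding a constant to $\psi$ adds the same constant to the solution, so in the proofs we assume $\essinf_{\Omega_T}\psi=0$. For large integers $j$ let
\[
\D_j:=\{x\in\Omega:\dist(x,\partial\Omega)>1/j\},\qquad\K_j:=\D_j\times(0,T),
\]
and
\[
b_j(s)=b_j(x,t,s):=j\,\chi_{\{t>1/j\}}\,(\psi(x,t)-s_+)_+ .
\]
The penalty $b_j$ is nonnegative and bounded, and it is Lipschitz and nonincreasing in $s$. We first solve the penalized equation by a standard monotonicity argument, cf.\ \cite{Lions}.

\begin{Lemma}\label{penalized}
There is $u_j\in V_0^G(\K_j)$, vanishing for $t<1/j$, such that
\begin{equation}\label{peq}
\partial_tu_j-\divergence\A(Du_j)=b_j(u_j)\qquad\text{in distributions in }\K_j .
\end{equation}
\end{Lemma}
\begin{proof}
On the reflexive space $X=V_0^G(\K_j)\cap L^2(\K_j)$ define
\[
\langle Bu,\varphi\rangle:=\int_{\K_j}\big[\A(Du)\cdot D\varphi-b_j(u)\varphi\big]\dx\dt .
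\]
Then $B:X\to X^*$ is continuous and monotone. Extend functions by zero to $t<0$. For $0<h<1$ let $Su(x,t):=u(x,t-h)$ and $L_hu:=(u-Su)/h$. For $0<s\le T$ we have
\[
\int_0^s\!\!\int_{\D_j}uL_hu\dx\dt=\frac1{2h}\int_{s-h}^s\int_{\D_j}u^2\dx\dt+\frac1{2h}\int_0^s\!\!\int_{\D_j}(u-Su)^2\dx\dt .
\]
By \eqref{growth} and the inequalities of Poincar\'e and Young,
\[
\langle Bu,u\chi_{\{t<s\}}\rangle\ge\frac\nu2\int_0^s\!\!\int_{\D_j}G(|Du|)\dx\dt-C,
\]
where $C$ is independent of $u,s,h$, and $C$ may be omitted if $s\le1/j$. Since $u=\sum_{0\le i\le T/h}S^i(u-Su)$, we also have $\|u\|_{L^2}\le(1+T/h)\|u-Su\|_{L^2}$.

Thus $L_h+B:X\to X^*$ is continuous, monotone and coercive. By the Browder--Minty theorem \cite[Theorem~26.A]{Z}, such an operator on a reflexive Banach space is onto. Let $u^h$ solve $(L_h+B)u^h=0$. Testing with $u^h\chi_{\{t<s\}}$ shows that $u^h=0$ for $t<1/j$, that $Du^h$ is bounded in $L^G$, and that $\int_{s-h}^s\int(u^h)^2\le2Ch$ for every $s$. Summing the last bound over $s=T,T-h,\dots$, we see that $u^h$ is bounded in $X$. Let $u$ be a weak limit as $h\to0$.

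Let $\varphi\in X$ have $\partial_t\varphi\in L^2$ and vanish near $t=0$. Then $L_h\varphi\to\partial_t\varphi$ in $L^2$, and the inequality $\langle(L_h+B)\varphi,\varphi-u^h\rangle\ge0$ yields
\begin{equation}\label{minty}
\int_{\K_j}\partial_t\varphi\,(\varphi-u)\dx\dt+\langle B\varphi,\varphi-u\rangle\ge0 .
\end{equation}
Put $[u]_\eps(\cdot,t):=\eps^{-1}\int_0^te^{(s-t)/\eps}u(\cdot,s)\ds$. Then $[u]_\eps\to u$ in $X$ and $\partial_t[u]_\eps=(u-[u]_\eps)/\eps$. Take $\varphi=[u]_\eps+a\zeta$ with $\zeta\in C_c^\infty(\K_j)$ and $a>0$. Since $\partial_t[u]_\eps([u]_\eps-u)\le0$, an integration by parts shows that the first term in \eqref{minty} is at most $-a\int u\,\partial_t\zeta$. Letting $\eps\to0$ and dividing by $a$, we obtain
\[
-\int_{\K_j}u\,\partial_t\zeta\dx\dt+\langle B(u+a\zeta),\zeta\rangle\ge0 .
\]
Let $a\to0$, and apply the result to $\pm\zeta$. This gives \eqref{peq} for $u_j:=u$.
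\end{proof}

\begin{Lemma}\label{comparison}
We have $u_j\ge0$. Moreover, let $v\ge0$ belong to $V^G(\D_j\times I)$ for all $I\Subset(0,T)$ and satisfy $\partial_tv-\divergence\A(Dv)\ge b_j(v)$ in $\K_j$. Then $u_j\le v$ almost everywhere in $\K_j$.
\end{Lemma}
\begin{proof}
We use Lemma~\ref{chain}(b) with $\zeta=\zeta(t)$, $\Phi'(s)=\min\{s_+,1\}$ and $\Phi(0)=0$. Take
\[
w=u_j-v\le u_j,\qquad F=\A(Du_j)-\A(Dv),\qquad h=b_j(u_j)-b_j(v).
\]
Then $F\cdot D\Phi'(w)\ge0$ by \eqref{monotone}, and $h\Phi'(w)\le0$. So the nonnegative function $t\mapsto\int_{\D_j}\Phi(w)\dx$ has a nonpositive distributional derivative. It vanishes for $t<1/j$, hence for almost all $t$, and thus $w\le0$. The same argument with $w=-u_j$, $F=-\A(Du_j)$ and $h=0$ gives $u_j\ge0$.
\end{proof}

\begin{Theorem}\label{existence}
For every $\psi\in L^\infty(\Omega_T)$ the obstacle problem has a unique solution $u$, and $\essinf\psi\le u\le\esssup\psi$. Moreover, let $U\subset\R^n\times(-\infty,T)$ be an open set meeting $\Omega_T$, and let $k\ge\esssup_{U\cap\Omega_T}\psi$. Then $(u-k)_+\chi_{\Omega_T}$ is a weak subsolution in $U$.
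\end{Theorem}
\begin{proof}
Extend $u_j$ by zero to $\R^n\times(-\infty,T)$. Since $b_{j+1}\ge b_j$, Lemma~\ref{comparison} gives $0\le u_j\le u_{j+1}$. If $v\ge\psi$ is a weak supersolution in $\Omega_T$, then $b_j(v)=0$, and so $u_j\le v$. This applies in particular to $v\equiv\esssup\psi$. Thus $u_j$ increases almost everywhere to a bounded function $w$, and $w\le v$ almost everywhere for each such $v$.

On any open set compactly contained in $\Omega_T$, the functions $u_j$ are weak supersolutions for large $j$. By Theorem~\ref{limit}, $w$ is a weak supersolution and the fluxes $\A(Du_j)$ are locally bounded in $L^{\widetilde G}$. Hence \eqref{peq} shows that $j\int(\psi-u_j)_+\zeta\dx\dt$ stays bounded for each $0\le\zeta\in C_c^\infty(\Omega_T)$. It follows that $w\ge\psi$ almost everywhere.

By Theorem~\ref{lsc}, $u:=\hat w$ equals $w$ almost everywhere, so it is a regularized weak supersolution above $\psi$. If $v$ is another one, then $u=\hat w\le\hat v=v$ everywhere. So $u$ is the solution, and it is unique as a least element.

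For the last assertion note that $k\ge0$, and let $0\le\zeta\in C_c^\infty(U)$. Apply Lemma~\ref{chain}(b) in $\K_j$ to $u_j-k\le u_j$, with $\Phi'(s)=\min\{s_+/\eps,1\}$ and $\Phi(0)=0$. We may cut $\zeta$ off near $t=0$ without changing any term, because $u_j=0$ for $t<1/j$. The penalty term vanishes, since $b_j(u_j)=0$ where $u_j>k\ge\psi$. The term containing $\Phi''$ is nonnegative. Dropping it and letting $\eps\to0$, we get
\[
\int_U\big[-(u_j-k)_+\partial_t\zeta+\A(D(u_j-k)_+)\cdot D\zeta\big]\dx\dt\le0,
\]
where we used $\A(x,t,0)=0$. The function $(u_j-k)_+$ belongs to $V^{2,G}_{\rm loc}(U)$, as $u_j\in V_0^G(\K_j)$ is bounded. So it is a weak subsolution in $U$, and Theorem~\ref{limit} completes the proof.
\end{proof}

We turn to regularity. Let $z_0=(x_0,t_0)\in\Omega_T\cup\partial_p\Omega_T$. At a \emph{lateral} point, that is, when $x_0\in\partial\Omega$ and $t_0>0$, we shall assume that for some $\beta,R>0$,
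\begin{equation}\label{density}
|B_r(x_0)\setminus\Omega|\ge\beta|B_r|\qquad\text{for }0<r\le R .
\end{equation}

\begin{Theorem}\label{modulus}
Let $u$ be the solution with obstacle $\psi\in L^\infty(\Omega_T)$, and let $z_0\in\Omega_T\cup\partial_p\Omega_T$. If $z_0$ is lateral, assume \eqref{density}. There is $\alpha\in(0,(g_0-1)/g_1]$, depending only on the data and, in the lateral case, on $\beta$, with the following property.

Let $\omega$ be $\alpha$-admissible on $(0,R]$ with $\omega(R)\ge\essosc_{\Omega_T}\psi$, and put $Q(r)=Q_r^{\omega(r)}(z_0)$. Suppose that $Q(R)\subset\Omega_T$ if $z_0\in\Omega_T$, and that $Q(R)\subset\{t<T\}$ otherwise. If
\[
\essosc_{Q(r)\cap\Omega_T}\psi\le\omega(r)\qquad\text{for all }r\le R,
\]
then
\[
\osc_{Q(r)\cap\Omega_T}u\le4\omega(r)\qquad\text{for all }r\le R .
\]
If $z_0\in\partial_p\Omega_T$, then also $0\le u-\psi\le4\omega(r)$ almost everywhere in $Q(r)\cap\Omega_T$.
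\end{Theorem}
\begin{proof}
Since $u=\hat u$, its oscillation and essential oscillation agree on open sets. We apply Lemma~\ref{iteration} with two choices of $\mathcal O$. For both of them $\mathcal O(Q(R))\le\omega(R)$ by Theorem~\ref{existence}, so only \eqref{step} has to be checked. Write $k=\omega(r)$.

Let $z_0\in\Omega_T$ and $\mathcal O(Q):=\essosc_Qu$. Suppose that $\mathcal O(Q(r))\le2k$, and put $l=\essinf_{Q(r)}u$. As $u\ge\psi$, we have $\psi\le l+k$ almost everywhere in $Q(r)$. By Theorem~\ref{existence}, both
\[
v_1:=u-l\qquad\text{and}\qquad v_2:=k-(u-l-k)_+
\]
belong to $\Sp(Q(r))$. Moreover $v_2=k$ wherever $v_1<k$. By Theorem~\ref{two}, either $u\ge l+\eta k$ almost everywhere in $Q^k_{\eta r}$, or $u\le l+(2-\eta)k$ almost everywhere there. In both cases \eqref{step} follows.

Now let $z_0\in\partial_p\Omega_T$ and
\[
\mathcal O(Q):=\esssup_{Q\cap\Omega_T}u-\essinf_{Q\cap\Omega_T}\psi .
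\]
Suppose that $\mathcal O(Q(r))\le2k$, and put $l=\essinf_{Q(r)\cap\Omega_T}\psi$. By Theorem~\ref{existence}, the function $v:=k-(u-l-k)_+\chi_{\Omega_T}$ belongs to $\Sp(Q(r))$. It equals $k$ outside $\Omega_T$. Apply Lemma~\ref{boundary}, using (i) if $t_0=0$ and (ii) with $S=\R^n\setminus\Omega$ otherwise. We get $u\le l+(2-\eta)k$ in $Q^k_{\eta r}\cap\Omega_T$, which gives \eqref{step}. Both conclusions follow, because $\mathcal O(Q)$ bounds the oscillation of $u$ as well as $u-\psi$ in $Q\cap\Omega_T$.
\end{proof}

\begin{Theorem}\label{continuity}
Let $u$ be the solution with obstacle $\psi\in L^\infty(\Omega_T)$.
\begin{enumerate}[(i)]
\item The function $u$ is continuous at every point of $\Omega_T$ at which $\psi$ is continuous.
\item If $\psi$ is locally H\"older continuous in $\Omega_T$, then so is $u$.
\item Let $z_0\in\partial_p\Omega_T$, and assume \eqref{density} if $z_0$ is lateral. If $\psi$ has a limit at $z_0$, then $u$ has the same limit.
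\end{enumerate}
In particular, suppose that $\psi$ is continuous on $\Omega_T\cup\partial_p\Omega_T$ and that \eqref{density} holds at each $x_0\in\partial\Omega$. Then $u$ extends continuously to $\Omega_T\cup\partial_p\Omega_T$, with $u=\psi$ on $\partial_p\Omega_T$.
\end{Theorem}
\begin{proof}
Fix $z_0$ and $K>\essosc_{\Omega_T}\psi$. Put
\[
C_s:=B_s(x_0)\times(t_0-s,t_0+s),\qquad\omega_\psi(s):=\essosc_{C_s\cap\Omega_T}\psi .
\]
Since $g_0>1$, \eqref{theta} gives $\theta(K,R)\le R$ for small $R$. Take $R$ so small that, in addition, $t_0+R<T$, that $C_R\Subset\Omega_T$ if $z_0\in\Omega_T$, and that \eqref{density} holds if $z_0$ is lateral. With $\alpha$ from Theorem~\ref{modulus}, define
\[
\omega(r):=\max\Big\{K(r/R)^\alpha,\ \sup_{0<s\le R}\min\{1,(r/s)^\alpha\}\,\omega_\psi(s)\Big\}.
\]
This function is $\alpha$-admissible, $\omega(R)=K$, and $\omega\ge\omega_\psi$. By \eqref{heights}, $Q(r)\subset C_r$. So all hypotheses of Theorem~\ref{modulus} hold. Splitting the supremum at $s=\sqrt{rR}$, we find
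\[
\omega(r)\le\max\big\{\omega_\psi(\sqrt{rR}),\,K(r/R)^{\alpha/2}\big\}.
\]
If $\omega_\psi(s)\to0$ as $s\to0$, then $\omega(r)\to0$ as $r\to0$. This proves (i) and (iii).

In case (ii) we have $\omega_\psi(s)\le Cs^b$ for $s\le R$, and we may assume $0<b\le\alpha$. Then $\omega(r)\le C'r^b$. By the lower bound in \eqref{heights},
\[
|u(x,t)-u(x_0,t_0)|\le C''\big(|x-x_0|+|t-t_0|^{1/(g_1+1)}\big)^b\qquad\text{in }Q(R).
\]
The constants and $R$ are locally uniform in $z_0$, which proves (ii).
\end{proof}

\begin{Remark}\label{sharp}
If $\psi=\psi(t)$ is continuous and nondecreasing, then it is a supersolution and $u=\psi$. So $u$ need not have a better modulus than $\psi$.

Nor can the threshold $\alpha$ be removed. Let $G(s)=s^2$, $\Omega=B_1$ and $0<a<1$. It is classical that $u_0(x)=|x|^{a-1}x_1$ is a weak solution of $\divergence(\mathbb A(x)Du_0)=0$, where $\mathbb A(x)$ has the eigenvalue $1$ in the radial direction and $a(a+n-2)/(n-1)$ in the tangential ones. Take $\zeta\in C_c^\infty(\Omega_T)$ with $0\le\zeta\le1$ and $\zeta=1$ near $z_0=(0,T/2)$, and let $\psi=(1-\zeta)u_0-\zeta\le u_0$. A supersolution above $\psi$ lies above $u_0$ outside the support of $\zeta$. By the argument of Lemma~\ref{comparison}, it then lies above $u_0$ in all of $\Omega_T$. Hence $u=u_0$, whose H\"older exponent at $z_0$ is exactly $a$, although $\psi$ is constant near $z_0$.
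\end{Remark}

Finally, we verify that the equation holds away from the contact set.

\begin{Proposition}
If $\psi$ is bounded and continuous in $\Omega_T$, then $u$ is a weak solution in the open set $\{u>\psi\}$.
\end{Proposition}
\begin{proof}
Let $u(z_0)>\psi(z_0)$. By continuity there are $k>0$, $a\in(0,1)$ and a cylinder $P_r\Subset\Omega_T$ as in \eqref{shifted} on which $\psi<ak<k<u$. Since $u_j\to u$ almost everywhere, $|P_r\cap\{u_j<k\}|\to0$. By Lemma~\ref{degiorgi}, for large $j$ we have $u_j\ge ak>\psi$ in a neighborhood of $z_0$ that does not depend on $j$. There $b_j(u_j)=0$, so $u_j$ is a weak solution. By Theorem~\ref{limit}, so is $u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{A} C.~A. Antonini, Schauder estimates for quasilinear parabolic equations with general Orlicz growth, arXiv:2610.27426 (2026).

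\bibitem{AP} B. Avelin and M. Parviainen, Wiener's criterion and resolutivity for the $p$-parabolic equation, arXiv:2610.26466 (2026).

\bibitem{BL} P. Baroni and C. Lindfors, The Cauchy--Dirichlet problem for a general class of parabolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017).

\bibitem{CD} Y.-Z. Chen and E. DiBenedetto, H\"older estimates of solutions of singular parabolic equations with measurable coefficients, \emph{Arch. Rational Mech. Anal.} 118 (1992).

\bibitem{D86} E. DiBenedetto, On the local behaviour of solutions of degenerate parabolic equations with measurable coefficients, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 13 (1986).

\bibitem{D93} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{H} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{HL1} S. Hwang and G.~M. Lieberman, H\"older continuity of bounded weak solutions to generalized parabolic $p$-Laplacian equations I: degenerate case, \emph{Electron. J. Differential Equations} 2015, No.~287.

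\bibitem{HL2} S. Hwang and G.~M. Lieberman, H\"older continuity of bounded weak solutions to generalized parabolic $p$-Laplacian equations II: singular case, \emph{Electron. J. Differential Equations} 2015, No.~288.

\bibitem{KKP} R. Korte, T. Kuusi and M. Parviainen, A connection between a general class of superparabolic functions and supersolutions, \emph{J. Evol. Equ.} 10 (2010).

\bibitem{KKS} R. Korte, T. Kuusi and J. Siljander, Obstacle problem for nonlinear parabolic equations, \emph{J. Differential Equations} 246 (2009).

\bibitem{K} T. Kuusi, Lower semicontinuity of weak supersolutions to nonlinear parabolic equations, \emph{Differential Integral Equations} 22 (2009).

\bibitem{KMN} T. Kuusi, G. Mingione and K. Nystr\"om, Sharp regularity for evolutionary obstacle problems, interpolative geometries and removable sets, \emph{J. Math. Pures Appl.} 101 (2014).

\bibitem{Liao} N. Liao, Regularity of weak supersolutions to elliptic and parabolic equations: lower semicontinuity and pointwise behavior, \emph{J. Math. Pures Appl.} 147 (2021).

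\bibitem{Lie} G.~M. Lieberman, The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations, \emph{Comm. Partial Differential Equations} 16 (1991).

\bibitem{L} C. Lindfors, Obstacle problem for a class of parabolic equations of generalized $p$-Laplacian type, arXiv:1604.02897 (2016).

\bibitem{LM} P. Lindqvist and J.~J. Manfredi, Viscosity supersolutions of the evolutionary $p$-Laplace equation, \emph{Differential Integral Equations} 20 (2007).

\bibitem{LP} P. Lindqvist and M. Parviainen, Irregular time dependent obstacles, \emph{J. Funct. Anal.} 263 (2012).

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{OSS} J. Ok, G. Scilla and B. Stroffolini, Regularity theory for parabolic systems with Uhlenbeck structure, \emph{J. Math. Pures Appl.} 182 (2024).

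\bibitem{SkV} I.~I. Skrypnik and M.~V. Voitovych, $\mathcal B_1$ classes of De Giorgi--Ladyzhenskaya--Ural'tseva and their applications to elliptic and parabolic equations with generalized Orlicz growth conditions, arXiv:2006.05764 (2020).

\bibitem{SV} M. Struwe and M.~A. Vivaldi, On the H\"older continuity of bounded weak solutions of quasi-linear parabolic inequalities, \emph{Ann. Mat. Pura Appl.} 139 (1985).

\bibitem{Z} E. Zeidler, \emph{Nonlinear Functional Analysis and its Applications II/B}, Springer, 1990.

\end{thebibliography}

\end{document}
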